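\documentclass{amsart}
\usepackage{amssymb,amscd}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\bC}{\mathbb C}
\newcommand{\bH}{\mathbb H}
\newcommand{\bK}{\mathbb K}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bs}{\mathbf s}
\newcommand{\br}{\mathbf r}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\tp}{\mathrm{top}}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\CC}{CC}
\DeclareMathOperator{\Matr}{Matr}
\DeclareMathOperator{\RHom}{RHom}
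\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{The image of the Chern character for twisted complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Bressler, Gorokhovsky, Nest and Tsygan \cite{BGNT} carried the
Goodwillie--Jones character over to perfect complexes of twisted modules.
For an algebroid stack $\cA$ on a space $M$, their character is the composition
\begin{equation}\label{eq:bgnt}
K_n(\Perf(\cA))\to HC^-_n(\Perf(\cA))\to
\check{\bH}^{-n}(M,\CC^-_\bullet(\Matr_\tw(\cA))),
\end{equation}
in which the second arrow is a trace map. They ask how to compute the middle
group. For gerbes they also suggest that the first group should map to
twisted topological $K$-theory. In this paper we compute the middle group for
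soft stacks on compact spaces. For all smooth gerbes we construct the
comparison with topological $K$-theory and find its image in every degree
$n\ge0$.

We first show that the trace map is an isomorphism whenever $M$ is compact
Hausdorff and $\cA$ is given by soft sheaves of algebras
(Theorem \ref{thm:trace}). This covers smooth gerbes and their deformation
quantizations.

Next let $\cA$ be a smooth gerbe on a manifold $M$, with Dixmier--Douady class
$c$ and curvature three-form $H$. The manifold may be noncompact, and $c$ may
have infinite order. The character \eqref{eq:bgnt} maps further to the homology
$HC^-_n(M,H)$ of the twisted de Rham complex $(\Omega^\bullet(M)[u],ud+u^2H)$.
Write $HP_n(M,H)$ for the homology with $u$ inverted. We construct a
commutative square
\begin{equation}\label{eq:square}
\begin{CD}
K_n(\Perf(\cA)) @>{\ch}>> HC^-_n(M,H)\\
@V{t_n}VV @VVV\\
K^{-n}(M,c) @>{\ch^\tp}>> HP_n(M,H)
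\end{CD}
\end{equation}
and prove (Theorems \ref{thm:comparison} and \ref{thm:image}) that
\begin{gather}
K_0(\Perf(\cA))\cong K^0(M,c),\qquad
K_{-1}(\Perf(\cA))\cong K^1(M,c),\label{eq:iso}\\
\im t_n=\{x:\ \ch^\tp(x)\text{ is represented by forms of degree}\ge n\}.
\label{eq:image}
\end{gather}
For compact $M$ the map $\ch\otimes\bC$ is bijective for $n=0$ and surjective
for all $n\ge0$.

The strongest statement one could hope for is that $K_n(\Perf(\cA))$ maps onto
the fiber product of the other three corners of \eqref{eq:square}.
We show that this holds for all $n\ge0$ \emph{if and only if $H$ is exact}.
It always holds for $n\le2$. For $n=3$, the multiples of $[H]$ attained by
topologically trivial classes are given exactly by the values of a regulator
on $K_3(\bC)$, and these form a countable group (Theorem \ref{thm:three}).
For nonexact $H$ and $n\ge4$ we determine the image of $\ch$ in $HP_n$,
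but not its exact image in $HC^-_n$. Holomorphic gerbes are not soft, and
we do not treat them.

The analogue of Theorem \ref{thm:trace} for schemes is due to Keller
\cite{Ke1}. Our proof uses the same tool, Thomason--Neeman localization.
Descent along closed subsets is used in a similar way by Efimov \cite{Ef}
and Aoki \cite{Ao}. Mao and Tropp \cite{MT} represent gerbes on compact
manifolds by derived Azumaya algebras, which is closely related to
Lemma \ref{lem:compact}.

The closest predecessor of \eqref{eq:iso} is Gomi's finite-dimensional model
of twisted $K$-theory \cite{Go}. It consists of homotopy classes of twisted
vectorial bundles, whereas no homotopy relation is imposed in \eqref{eq:iso}.
For gerbes on algebraic varieties, Moulinos \cite{Mo} recovers twisted
$K$-theory from the topological $K$-theory of the category of perfect complexes.
The nonpositive $K$-groups of continuous functions, with no twist, were
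computed by Corti\~nas and Thom \cite{CT}.

Formula \eqref{eq:image} appears to be new even for the trivial gerbe on a
compact manifold. There it shows that the image of
$K_n(C^\infty(M))\to K^{-n}(M)$ has rank $\sum_{k\ge0}\dim H^{n+2k}(M,\bQ)$.
Karoubi obtained the lower bound $\dim H^n(M,\bQ)$ for odd $n$, and for
$n=\dim M$ with $M$ oriented; see \cite[Theorem A.4.6]{Ka} and the end of
\cite[\S1]{Bu}. In the latter place Bunke asks whether the image can be nonzero
for $n>\dim M$. By \eqref{eq:image} it is then exactly the torsion subgroup.

We pass from algebraic to topological $K$-theory by the homotopification of
\cite{BNV}, as in \cite{Bu}. Two further steps give the results above.
Cut-off functions show that homotopification is surjective on hypercohomology
in the lowest degree of a connective presheaf. This is then applied to the
Postnikov covers of the rational chains on the gerbe itself, which serve as a
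weight filtration. The use of line bundles to generate $K$-theory goes back to
Snaith \cite{Sn}.

\section{Soft stacks}

\subsection{}
Let $M$ be a locally compact Hausdorff space. Stacks and twisted modules are
understood as in \cite[\S2]{BGNT}. Thus $\cA$ is given by an open cover
$\{U_i\}$, sheaves of algebras $\cA_i$ over a field $k$, isomorphisms $G_{ij}$
and a cocycle $c_{ijk}$. Over $U_i$ a twisted module is the same as an
$\cA_i$-module. We call $\cA$ \emph{soft} if, for all $i$, every section of
$\cA_i$ over a compact subset extends to $U_i$. We assume this throughout
the section.

For a locally closed subset $X\subset M$, let $D(X)$ be the derived category of
twisted modules over the sheaf-theoretic restriction $\cA|X$, with its DG
enhancement. Let $\Perf(X)$ consist of the objects that lie locally in the
thick subcategory generated by the free module. Let $\Perf_c(X)$ consist of the
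perfect complexes with compact support. In particular $\Perf(M)=\Perf(\cA)$.
Limits and colimits of categories, complexes and spectra are taken in the
homotopy sense.

A sequence $\mathcal N\to\mathcal B\to\mathcal C$ of small stable $k$-linear
categories is \emph{exact} if $\mathcal N$ is a full subcategory of
$\mathcal B$ and $\mathcal B/\mathcal N\to\mathcal C$ is an equivalence up to
direct summands. A \emph{localizing invariant} is a functor to spectra that
turns exact sequences into fiber sequences. Examples are nonconnective
$K$-theory $\bK$ \cite{BGT} and the negative cyclic complex over $k$
\cite{Ke2}. Tensor products in cyclic complexes are not completed.
We write $K_n=\pi_n\bK$. Since $\Perf(X)$ is idempotent complete, these are
its usual $K$-groups for $n\ge0$.

\subsection{Perfect complexes on compact subsets}

We use Neeman's localization theorem \cite[Theorem 2.1]{Ne}. Let $\mathcal T$
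be compactly generated, and let $\mathcal S$ be the localizing subcategory
generated by a set of compact objects. Then the compact objects of $\mathcal S$
are the compact objects of $\mathcal T$ lying in $\mathcal S$, and they form the
thick closure of that set. Moreover, the sequence
$\mathcal S\to\mathcal T\to\mathcal T/\mathcal S$ induces an exact sequence on
compact objects.

\begin{lemma}\label{lem:compact}
Let $X\subset M$ be compact.

1. The category $D(X)$ is compactly generated, and its compact objects are the
perfect complexes.

2. If $X\subset U_i$, then $\Perf(X)$ is the category of perfect complexes over
the algebra $\Gamma(X,\cA_i)$.

3. For closed $Y\subset X$ the sequence
$\Perf_c(X\setminus Y)\to\Perf(X)\to\Perf(Y)$ is exact.
\end{lemma}

\begin{proof}
Suppose first that $X\subset U_i$. Modules over a soft sheaf of rings on a
compact space are soft. Hence $\Gamma(X,-)$ is exact, commutes with direct sums,
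and kills no nonzero module. So the free module is a compact generator of
$D(X)$, with derived endomorphism algebra $\Gamma(X,\cA_i)$. Thus 2 will follow
from 1.

In general, let $P$ be perfect. Cover $X$ by finitely many compact sets $X_a$,
each contained in some $U_i$, on which $P$ lies in the thick subcategory
generated by the free module. For a nonempty set $\sigma$ of indices put
$X_\sigma=\bigcap_{a\in\sigma}X_a$. Every $\cF\in D(X)$ is the limit of the
direct images of the $\cF|X_\sigma$, as one checks on stalks. Therefore
\[
\RHom_X(P,\cF)=\varprojlim_\sigma\RHom_{X_\sigma}(P,\cF).
\]
This is a finite limit of functors commuting with direct sums, so $P$ is compact.

Now suppose that $H^j(\cF)_x\ne0$. Let $C\subset U_i$ be any compact
neighborhood of $x$ in $X$, and let $C'$ be another one in the interior of $C$.
Choose $f\in\Gamma(C,\cA_i)$ with germ $0$ on $C'$ and germ $1$ on the boundary
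of $C$. Let $P$ be the cone of the endomorphism of the free module defined by
$f$. It is acyclic near the boundary, so it extends by zero to a perfect complex
on $X$. The complex $\RHom_X(P,\cF)$ is the fiber of $f$ acting on
$\Gamma(C,\cF)$. By softness, $H^j\Gamma(C,\cF)=\Gamma(C,H^j\cF)$ contains a
nonzero section supported in $C'$, and $f$ kills it. Hence
$\RHom_X(P,\cF)\ne0$.

So the perfect complexes generate $D(X)$. They form a thick subcategory, which
proves 1. Restriction $D(X)\to D(Y)$ has a fully faithful right adjoint, so it is
the quotient by its kernel. For $\cF$ in the kernel, the point $x$ above lies
outside $Y$, and we may take $C$ disjoint from $Y$. Thus the kernel is
generated by $\Perf_c(X\setminus Y)$, and Neeman's theorem gives 3.
\end{proof}

Let $X_1,X_2$ be compact and $X=X_1\cup X_2$. The pairs $(X,X_1)$ and
$(X_2,X_1\cap X_2)$ have the same complement. So for every localizing
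invariant $E$, part 3 of the lemma gives
\begin{equation}\label{eq:MV}
E(\Perf X)\simeq E(\Perf X_1)\times_{E(\Perf(X_1\cap X_2))}E(\Perf X_2).
\end{equation}

\subsection{Twisted matrices and the trace map}

Let $M$ be compact. Consider finite covers $\mathfrak Y=\{Y_a\}$, by open or by
compact sets, with $Y_a\subset U_{i(a)}$. The twisted matrix algebra
$\Matr^\sigma_\tw(\cA)$ of \cite[\S2.3]{BGNT} is the endomorphism algebra of the
twisted module $\bigoplus_{a\in\sigma}\cA_{i(a)}$ on $Y_\sigma$. It is Morita
equivalent to the category of summands of finite free twisted modules on
$Y_\sigma$, and this category is functorial under restriction. Put
\[
\check E(\mathfrak Y)=\varprojlim_\sigma E(\Matr^\sigma_\tw(\cA)),\qquad
\check{\bH}^{-n}(M,E(\Matr_\tw(\cA)))
=\varinjlim_{\mathfrak Y\text{ open}}\pi_n\check E(\mathfrak Y).
\]
For $E=\CC^-_\bullet$, the standard cochain model of the limit over $\sigma$ is
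the product over flags of simplices in \cite[Definition 3.4.2]{BGNT}.

Let $\mathfrak Y$ be a cover by compact sets whose interiors still form a cover
$\mathfrak Y^\circ$. Lemma \ref{lem:compact}.2 gives maps
\begin{equation}\label{eq:trace}
E(\Perf(\cA))\to\varprojlim_\sigma E(\Perf Y_\sigma)
\xleftarrow{\ \sim\ }\check E(\mathfrak Y)\to\check E(\mathfrak Y^\circ),
\end{equation}
compatible with refinement. They restrict a complex, replace it by strictly
perfect models, and apply Morita invariance. These are the steps outlined at
the level of chains in \cite[\S3.4]{BGNT}, and we take \eqref{eq:trace} as the
definition of the trace map.

\begin{thm}\label{thm:trace}
Let $\cA$ be a soft stack on a compact Hausdorff space $M$. For all $n\in\bZ$
the trace map
\[
HC^-_n(\Perf(\cA))\to\check{\bH}^{-n}(M,\CC^-_\bullet(\Matr_\tw(\cA)))
\]
is an isomorphism. The same holds for every localizing invariant.
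\end{thm}

\begin{proof}
The first arrow of \eqref{eq:trace} is an equivalence, by \eqref{eq:MV} and
induction on the number of compact sets in a cover. Every finite open cover is
refined by a compact cover $\mathfrak Y$ as above, and $\mathfrak Y$ is refined
by the open cover $\mathfrak Y^\circ$. Hence the direct limit over open covers
equals the direct limit over these compact covers. The latter system is constant
with value $\pi_nE(\Perf(\cA))$.
\end{proof}

\begin{remark}
Softness cannot be omitted. For the constant sheaf $\bC$ on the circle, the
target is $\bC$ in degree zero. The category of perfect complexes splits into
blocks according to the eigenvalue of the monodromy. So the rank one local
systems have linearly independent classes in the source.
\end{remark}

\subsection{Noncompact spaces}

For $K$-theory, compactness can be removed. We use the results of
Kasprowski and Winges \cite[Theorem 1.3 and its proof]{KW} that $\bK$ commutes
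with arbitrary products of stable categories, and that products preserve exact
sequences.

\begin{prop}\label{prop:sheaf}
If $M$ is second countable, then $U\mapsto\bK(\Perf U)$ is a sheaf of spectra.
Its stalk at $x\in U_i$ is $\bK(\cA_{i,x})$.
\end{prop}

\begin{proof}
For locally closed $X$ put $e(X)=\varprojlim_Y\bK(\Perf Y)$, where $Y$ runs over
the compact subsets of $X$. By \eqref{eq:MV}, $e$ has the Mayer--Vietoris
property for two open sets and for two closed sets. It vanishes on the empty set
and turns directed unions of open sets into limits. So it is a sheaf.
Open and compact neighborhoods of $x$ are mutually cofinal, and $\bK$ commutes
with filtered colimits. Lemma \ref{lem:compact}.2 thus identifies the stalk of
$e$ with $\bK(\cA_{i,x})$.

It remains to show that $\bK(\Perf U)\simeq e(U)$, and we may take $U=M$.
Choose a proper continuous function $\varphi:M\to\bR$ and put
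\[
A=\bigcup_{j\in\bZ}\varphi^{-1}[4j,4j+3],\qquad
B=\bigcup_{j\in\bZ}\varphi^{-1}[4j+2,4j+5].
\]
Each of $A$, $B$, $A\cap B$ is a topological disjoint union of compact sets. By
\cite{KW} the assertion holds for these three spaces. It is therefore enough to
prove \eqref{eq:MV} for $M=A\cup B$.

We have $D(M)\simeq D(A)\times_{D(A\cap B)}D(B)$; the inverse is the fiber
product of direct images, as one checks on stalks. The interiors of $A$ and $B$
cover $M$, so the same holds for $\Perf$. By Lemma \ref{lem:compact}.3 and
\cite{KW}, the functor $\Perf(B)\to\Perf(A\cap B)$ and its kernel $\mathcal N$
form an exact sequence. We claim that $\mathcal N\to\Perf(M)\to\Perf(A)$ is
exact as well, which will finish the proof.

Morphisms from $P$ to $Q$ in $\Perf(M)/\mathcal N$ are the filtered colimit,
over $N\to Q$ with $N\in\mathcal N$, of
\[
\RHom_A(P,Q)\times_{\RHom_{A\cap B}(P,Q)}\RHom_B(P,\Cone(N\to Q)).
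\]
The last factor has colimit $\RHom_{A\cap B}(P,Q)$, so the result is
$\RHom_A(P,Q)$. Finally let $P\in\Perf(A)$. Its restriction $P'$ to $A\cap B$
is a summand of an object $P'\oplus P''$ of $\Perf(B)/\mathcal N$. The cone of
the projector onto $P''$ is $P'\oplus P'[1]$, so this object extends to $B$.
Hence $P\oplus P[1]$ extends to $M$.
\end{proof}

\section{The Chern character of a gerbe}

From now on $M$ is a second countable smooth manifold, $k=\bC$, and $\cO$ is the
sheaf of smooth complex functions. We fix a gerbe $\cA$ with class
$c\in H^2(M,\cO^*)=H^3(M,\bZ)$. A \emph{ball} is an open subset diffeomorphic to
a Euclidean space.

\subsection{Presheaves with parameters}

By a \emph{presheaf} we mean a contravariant functor $F$, with values in spectra
unless stated otherwise, on manifolds with corners equipped with a smooth map
to $M$. Let $F^\#$ be the sheafification of its restriction to the open subsets
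of $M$, and put $\bH_n(F)=\pi_n\Gamma(M,F^\#)$. Since $M$ has finite dimension,
equivalences of sheaves are detected on stalks, and there is a convergent
spectral sequence
\begin{equation}\label{eq:ss}
H^p(M,\pi_qF^\#)\Longrightarrow\bH_{q-p}(F),\qquad 0\le p\le\dim M;
\end{equation}
see \cite[\S7.2]{Lu}. Truncations $\tau_{\ge n}F$ and rationalizations $F_\bQ$
are taken objectwise. As in \cite{BNV}, put
\[
\bs F(X)=|F(X\times\Delta^\bullet)|,\qquad
\br F=\operatorname{fiber}(F\to\bs F),
\]
where $\Delta^k$ is the standard compact simplex. Both functors are exact.
Let $F_k(X)$ be the cofiber of the split injection $F(X)\to F(X\times\Delta^k)$.

\begin{lemma}\label{lem:soft}
1. The sheaves $\pi_qF_k^\#$ are soft, and $\bH_q(F_k)=\Gamma(M,\pi_qF_k^\#)$.

2. If $\pi_qF=0$ for $q<n$, then $\bH_q(\br F)=0$ for $q<n$. In particular
$\bH_n(F)\to\bH_n(\bs F)$ is surjective.

3. If, in addition, $\pi_nF(U)\to\pi_nF(U\times\Delta^1)$ is bijective for all
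balls $U$, then $\bH_n(\br F)=0$.
\end{lemma}

\begin{proof}
Fix a vertex $v$ of $\Delta^k$. A smooth function $\chi:M\to[0,1]$ defines maps
\[
U\times\Delta^k\to U\times\Delta^k,\qquad
(x,t)\mapsto(x,\chi(x)t+(1-\chi(x))v).
\]
They commute with the projection to $U$, so they induce an endomorphism $m_\chi$
of $\pi_qF_k^\#$. It is the identity on any open set where $\chi=1$. It is zero
on any open set where $\chi=0$, because there the map factors through the
projection. A section over a closed set $Z$ extends to a section $s$ over a
neighborhood $V$. Choose $\chi$ equal to $1$ near $Z$ and supported in $V$.
Then $m_\chi s$ extends by zero to $M$ and agrees with $s$ on $Z$. This proves
softness, and \eqref{eq:ss} gives the rest of 1.

We have $\br F[1]=|F_\bullet|$. The skeletal filtration has quotients $N_k[k]$,
where $N_k$ is a direct summand of $F_k$, and $N_0=0$. By 1,
$\bH_q(N_k[k])=0$ for $q<n+k$. So $\bH_q$ of every skeleton vanishes for
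$q\le n$. Under the hypothesis of 3 we have $\pi_nF_1^\#=0$, and the vanishing
extends to $q=n+1$. The quotient of $|F_\bullet|$ by its $m$-th skeleton has no
homotopy in degrees $\le n+m$. By \eqref{eq:ss} it does not affect these groups
when $m$ is large. This proves 2 and 3.
\end{proof}

\subsection{From algebraic to topological $K$-theory}

Let $\cK(X)$ be the connective $K$-theory of the additive category of vector
bundles of bounded rank on $X$, twisted by the pullback of $\cA$. Let $\cG(X)$
be the groupoid of twisted line bundles. We write $\cK^0$ and $\cG^0$ for the
untwisted versions. If $X$ is contractible, a twisted line bundle exists and is
unique up to isomorphism. It identifies $\cK(X)$ with the connective $K$-theory
of $C^\infty(X)$.

For a ball $U$, the simplicial group $GL_r(C^\infty(U\times\Delta^\bullet))$ has
the homotopy type of $GL_r(\bC)$. Realization commutes with group completion,
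so $\bs\cK^0(U)\simeq ku$ and $\bs\cG^0(U)\simeq B\bC^*$; compare
\cite[\S6]{BNV}. The tensor product of bundles gives a map
\[
\Sigma^\infty_+\cG\otimes_{\Sigma^\infty_+\cG^0}\cK^0\to\cK,
\]
which is an equivalence on contractible $X$. The functor $\bs$ commutes with
this tensor product, and $(\bs\cG)^\#$ is the principal $B\bC^*$-bundle given by
the cocycle $c_{ijk}$. Therefore $(\bs\cK)^\#$ is the associated locally constant
sheaf $ku_c$, where $B\bC^*$ acts on $ku$ by tensoring with line bundles.

Replacing $ku$ by $KU$ gives twisted $K$-theory,
$K^{-n}(M,c)=\pi_n\Gamma(M,KU_c)$ \cite{ABG}; this also fixes our sign convention
for $c$. See \cite{HS} for the comparison with the operator definition.
The cofiber of $ku\to KU$ has homotopy only in degrees $\le-2$. By \eqref{eq:ss},
\begin{equation}\label{eq:top}
\bH_n(\bs\cK)=K^{-n}(M,c),\qquad n\ge-1.
\end{equation}

By Proposition \ref{prop:sheaf} there is a map of sheaves
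$\cK^\#\to\bK(\Perf(-))$. On stalks it is the connective cover of $\bK(\cO_x)$.
The local ring $\cO_x$ is henselian by the implicit function theorem, and
$K_{-1}$ of a henselian local ring vanishes \cite[Theorem 3.7]{Dr}. So this
cofiber also has homotopy only in degrees $\le-2$, and
\begin{equation}\label{eq:alg}
\bH_n(\cK)=K_n(\Perf(\cA)),\qquad n\ge-1.
\end{equation}
We define $t_n$ to be the map induced by $\cK\to\bs\cK$.

\begin{thm}\label{thm:comparison}
1. The map $t_n:K_n(\Perf(\cA))\to K^{-n}(M,c)$ is bijective for $n=-1,0$ and
surjective for $n=1$.

2. For all $n\ge0$ its kernel is divisible and its cokernel is torsion free.
The corresponding map with coefficients in $\bZ/m$, $m\ge1$, is bijective.
\end{thm}

\begin{proof}
For a ball $U$ we have $\pi_0\cK(U)=\pi_0\cK(U\times\Delta^1)=\bZ$. By
Lemma \ref{lem:soft}, $\bH_q(\br\cK)=0$ for $q\le0$. This gives 1.

On stalks, $\cK\to\bs\cK$ is a map $K(\cO_x)\to ku$ extending the standard map
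$K(\bC)\to ku$. The latter is an equivalence modulo $m$ \cite{Su}. So is
$K(\bC)\to K(\cO_x)$, by Gabber's rigidity theorem \cite{Ga} for the henselian
local ring $\cO_x$ with residue field $\bC$. Hence
\begin{equation}\label{eq:rational}
(\br\cK)^\#\simeq(\br\cK_\bQ)^\#,
\end{equation}
and all the groups $\bH_q(\br\cK)$ are rational vector spaces. The long exact
sequence gives 2. Note that \eqref{eq:top} and \eqref{eq:alg} remain valid
modulo $m$ for $n\ge0$.
\end{proof}

For untwisted function rings, a comparison with finite coefficients as in part 2
is classical; see \cite{Fi}.

\subsection{From cyclic chains to twisted forms}

Choose a connection on the gerbe, with curving two-forms $\beta_i$ and curvature
$H=d\beta_i$; see \cite[\S2]{BG}. We omit factors of $2\pi i$. Put
\[
\cD^-(X)=(\Omega^\bullet(X)[u],\,ud+u^2H),\qquad
\cD^\per(X)=\cD^-(X)[u^{-1}],
\]
where $u^k\Omega^j$ has homological degree $j-2k$. On $M$ these are complexes of
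soft sheaves, so $\bH_n(\cD^-)=HC^-_n(M,H)$ and $\bH_n(\cD^\per)=HP_n(M,H)$.
In a fixed degree we suppress $u$ and write $d_H=d+H\wedge$. Thus $HC^-_n(M,H)$
consists of the $d_H$-closed sums $\omega_n+\omega_{n+2}+\cdots$, modulo the
sums $d_H(\eta_{n+1}+\eta_{n+3}+\cdots)$. Subscripts denote degrees of forms.
Let $\Fil^n\subset HP_n(M,H)$ be the image of $HC^-_n(M,H)$.

A twisted bundle with a compatible connection $\nabla$ has a globally defined
curvature $\theta$, equal to $\nabla^2+\beta_i$ over $U_i$. Let $\mathcal V(X)$
be the category of such bundles with connection, all bundle maps being allowed
as morphisms. Its $K$-theory is $\cK(X)$. Presenting the local bundles by
idempotent matrices makes it strictly functorial in $X$. On its normalized
cyclic chains put
\[
\Phi(a_0\otimes\dots\otimes a_p)=\int_{\Delta^p}
\tr\bigl(a_0e^{-ut_0\theta}\nabla a_1\,e^{-ut_1\theta}\cdots
\nabla a_p\,e^{-ut_p\theta}\bigr)\,dt_1\cdots dt_p .
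\]
This is the morphism of complexes $\CC^-_\bullet(\mathcal V(X))\to\cD^-(X)$ of
\cite{MS}, \cite{BG}. Those papers write it for an endomorphism algebra; a chain
of $\mathcal V(X)$ involves finitely many bundles, and one takes their direct
sum. Over $U_i$ it is the untwisted morphism multiplied by $e^{-u\beta_i}$,
and this factor intertwines $ud$ with $ud+u^2H$.

Composing $\Phi$ with the Goodwillie--Jones character \cite{Mc} gives a map of
presheaves $\ch:\cK\to\cD^-$. By \eqref{eq:alg} it defines the top row of
\eqref{eq:square}. The twisted matrix algebras are endomorphism algebras of
twisted bundles. So, by naturality of the Goodwillie--Jones character, this
row is \eqref{eq:bgnt} followed by $\Phi$.

For forms on $X\times[0,1]$, let $I$ be contraction with $\partial/\partial t$
followed by integration over $t$. Since $H$ is pulled back from $M$,
\begin{equation}\label{eq:homotopy}
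d_HI\omega+Id_H\omega=\omega|_{t=1}-\omega|_{t=0}.
\end{equation}
Hence $\cD^\per\simeq\bs\cD^\per$, and $\ch$ induces
$\ch^\tp:\bs\cK\to\cD^\per$. This completes the square \eqref{eq:square}.

Give $u^k\Omega^j$ the \emph{weight} $j-k$. Let $\cD^-_{(n)}$ and
$\cD^\per_{(n)}$ be the subcomplexes of weight $\ge n$. The homotopy $u^{-1}I$
preserves weight, so $\cD^\per_{(n)}\simeq\bs\cD^\per_{(n)}$.
On a contractible $X$ write $H=d\beta$. Multiplication by $e^{u\beta}$ removes
the twist and preserves the weight filtration. The Poincar\'e lemma then
gives, on such $X$ and for $n\ge0$,
\begin{equation}\label{eq:trunc}
\cD^-_{(n)}\simeq\tau_{\ge n}\cD^-,\qquad
\cD^\per_{(n)}\simeq\tau_{\ge2n}\cD^\per .
\end{equation}
It also shows that the homology of $\cD^\per(X)$ is $\bC$ in each even degree
and zero in odd degrees.

On stalks, $\ch^\tp$ induces maps $\pi_{2p}ku\to\bC$, and they agree with those
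for the trivial gerbe. They are nonzero. Indeed, for the trivial gerbe on
$S^{2p}$ the character of a bundle is $\Phi(\mathrm{id})=\tr e^{-u\theta}$, and
this detects the Bott class. Therefore
\begin{equation}\label{eq:chtop}
\ch^\tp:\ ku_c\otimes\bC\xrightarrow{\ \sim\ }(\tau_{\ge0}\cD^\per)^\# .
\end{equation}

\subsection{Construction of classes}

\subsubsection{Classes from twisted line bundles}
Put $W=(\Sigma^\infty_+\cG)_\bQ$. The inclusion of line bundles into vector
bundles defines a map $W\to\cK_\bQ$.

\begin{lemma}\label{lem:weight}
For $n\ge0$, this map identifies $(\bs\tau_{\ge n}W)^\#$ with
$\tau_{\ge2n}ku_{c,\bQ}$. Consequently
$\bH_n(\tau_{\ge n}W)\to\bH_n(\tau_{\ge2n}ku_{c,\bQ})$ is surjective.
\end{lemma}

\begin{proof}
Fix a ball $U$ and trivialize the gerbe over it. On homotopy groups,
$\bs W(U)\to\bs\cK_\bQ(U)$ is the ring homomorphism
$H_*(B\bC^*,\bQ)\to\pi_*ku_\bQ$. Both rings are polynomial on one class of
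degree two, and the first generator maps to the Bott class. So this map is an
isomorphism.

Put $L_k=C^\infty(U\times\Delta^k,\bC^*)$. Then $\cG(U\times\Delta^k)$ is the
classifying groupoid of the discrete abelian group $L_k$. Hence
\[
\pi_pW(U\times\Delta^k)=\textstyle\bigwedge^p(L_k\otimes\bQ).
\]
The simplicial vector space $L_\bullet\otimes\bQ$ has homotopy only in degree
one. By the Eilenberg--Zilber theorem its $p$-th tensor power has homotopy only
in degree $p$. So does its $p$-th exterior power, being a direct summand.
Thus $\bs$ takes the $p$-th Postnikov layer of $W$ to a spectrum concentrated in
degree $2p$ over $U$.

It follows that $\bs\tau_{<n}W(U)$ has homotopy only in degrees $\le2n-2$.
The spectrum $\bs\tau_{\ge n}W(U)$ has homotopy only in degrees $\ge2n$, because
this is true for the layers with $n\le p<2n$ and for $\bs\tau_{\ge2n}W(U)$.
This proves the first assertion. The second follows from Lemma \ref{lem:soft}.2.
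\end{proof}

\subsubsection{Classes from symbols}
Let $E_n\subset HC^-_n(M,H)$ be the space of classes $[d_H\eta]$ with
$\eta\in\Omega^{n-1}(M)$. In particular $E_0=0$. Directly from the definitions,
\begin{equation}\label{eq:quotient}
\bH_n(\cD^-_{(n)})=HC^-_n(M,H),\qquad
\bH_n(\cD^\per_{(n)})=HC^-_n(M,H)/E_n .
\end{equation}

\begin{lemma}\label{lem:exact}
We have $E_n\subset\ch(\ker t_n)$.
\end{lemma}

\begin{proof}
Let $n\ge1$. Identify $\cK_1(X)$ with the fiber of the restriction of
$\cK(X\times[0,1])$ to $t=0$. Restriction to $t=1$ gives a map $\cK_1\to\cK$.
Its composition with $\cK\to\bs\cK$ is null, because the two face maps become
homotopic in the realization.

Write $\eta\in\Omega^{n-1}(M)$ as a locally finite sum of forms
$f\,dx_1\cdots dx_{n-1}$. Here $f$ has compact support in a ball $U$, and the
$x_j$ are smooth functions on $U$. Trivialize the gerbe on $U$ and consider the
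symbol
\[
\{e^{tf},e^{x_1},\dots,e^{x_{n-1}}\}\in K_n(C^\infty(U\times[0,1])).
\]
It vanishes at $t=0$ and outside the support of $f$. So it extends by zero to a
global section of $\pi_n\cK_1^\#$. By Lemma \ref{lem:soft}.1, the sum of these
sections is an element $s\in\bH_n(\cK_1)$. Its restriction $y$ to $t=1$ lies in
$\ker t_n$.

The character of $s$ is represented by a $d_H$-closed form
$\omega=\omega_n+\omega_{n+2}+\cdots$ on $M\times[0,1]$ whose restriction to
$t=0$ is zero. The component $\omega_n$ is obtained by reducing modulo $u$, and
can be computed locally. Modulo $u$, the character is the Dennis trace followed
by the Hochschild--Kostant--Rosenberg map. On a symbol $\{g_1,\dots,g_n\}$ this
gives $\kappa\,d\log g_1\cdots d\log g_n$, with a constant $\kappa\ne0$
depending only on $n$ (see \cite{Lo}). Hence $I\omega_n=\kappa\eta$.
By \eqref{eq:homotopy},
\[
\ch(y)=[\omega|_{t=1}]=[d_HI\omega]=\kappa[d_H\eta],
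\]
since the other components of $I\omega$ have degree at least $n+1$.
As $\eta$ was arbitrary, the lemma follows.
\end{proof}

\subsection{The image of the Chern character}

\begin{thm}\label{thm:image}
Let $\cA$ be a smooth gerbe on a manifold $M$, and let $n\ge0$.

1. A class $x\in K^{-n}(M,c)$ lies in the image of $K_n(\Perf(\cA))$ if and only
if $\ch^\tp(x)\in\Fil^n$.

2. If $n\le2$, or if $H$ is exact, then the map
\begin{equation}\label{eq:fiber}
(t_n,\ch):K_n(\Perf(\cA))\to K^{-n}(M,c)\times_{HP_n(M,H)}HC^-_n(M,H)
\end{equation}
is surjective.

3. If $M$ is compact, then $\ch:K_n(\Perf(\cA))\otimes\bC\to HC^-_n(M,H)$ is
surjective. It is bijective for $n=0$.
\end{thm}

\begin{proof}
1. Necessity follows from \eqref{eq:square}. Conversely, suppose that
$\ch^\tp(x)\in\Fil^n$. By \eqref{eq:quotient} and \eqref{eq:trunc}, the image of
$x$ in $\bH_n(\tau_{<2n}\cD^\per)$ is zero. Consider the maps
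\[
\bH_n(\tau_{<2n}ku_{c,\bQ})\to\bH_n(\tau_{<2n}ku_c\otimes\bC)
\to\bH_n(\tau_{<2n}\cD^\per).
\]
The first is injective, because $\bQ\to\bC$ has a $\bQ$-linear retraction.
The second is bijective by \eqref{eq:chtop} and \eqref{eq:ss}, since the cofiber
has homotopy sheaves only in negative degrees. Hence the image $x_\bQ$ of $x$ in
$\bH_n(ku_{c,\bQ})$ comes from $\bH_n(\tau_{\ge2n}ku_{c,\bQ})$. By
Lemma \ref{lem:weight} it lifts to $\bH_n(\tau_{\ge n}W)$, and so to
$\bH_n(\cK_\bQ)$. Thus the boundary of $x_\bQ$ in $\bH_{n-1}(\br\cK_\bQ)$ is
zero. By \eqref{eq:rational}, so is the boundary of $x$ in $\bH_{n-1}(\br\cK)$.
Therefore $x$ lifts to $\bH_n(\cK)$.

2. By part 1 and Lemma \ref{lem:exact}, it suffices to show that the kernel of
$HC^-_n\to HP_n$ is $E_n$. An element of the kernel has the form $[d_H\eta]$,
where $\eta$ has the parity of $n-1$ and $d_H\eta$ has no components of degree
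less than $n$. We must remove the components of $\eta$ of degree less than $n-1$.
For $n\le2$ there are none. If $H=0$, they are closed and can be dropped.
If $H=d\beta$, multiplication by $e^{\beta}$ reduces us to the case $H=0$,
because it preserves the filtration by degree of forms.

3. A compact manifold is a finite complex. So hypercohomology of a locally
constant sheaf of spectra commutes with tensoring by $\bQ$ and by $\bC$.
Together with \eqref{eq:rational}, this gives
$\bH_n(\cK_\bQ)=\bH_n(\cK)\otimes\bQ$. By \eqref{eq:trunc}, on contractible $X$
the character restricts to natural maps
\[
\tau_{\ge n}W\to\cD^-_{(n)}\to\cD^\per_{(n)} .
\]
The composition factors through $\bs\tau_{\ge n}W$. By Lemma \ref{lem:weight}
and \eqref{eq:chtop}, the resulting map
$\bs\tau_{\ge n}W\otimes\bC\to\cD^\per_{(n)}$ is an equivalence on stalks.
The surjectivity in Lemma \ref{lem:weight} now shows that the image of
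$\bH_n(\tau_{\ge n}W)$ spans $\bH_n(\cD^\per_{(n)})=HC^-_n/E_n$ over $\bC$.
Lemma \ref{lem:exact} supplies $E_n$. For $n=0$, use
Theorem \ref{thm:comparison} and \eqref{eq:chtop}.
\end{proof}

\begin{example}
Let $M$ be compact and $\cA$ trivial, so that
$K_n(\Perf(\cA))=K_n(C^\infty(M))$. A class in $K^{-n}(M)$ comes from this group
exactly when its ordinary Chern character vanishes in $H^j(M,\bQ)$ for all
$j<n$. For $n>\dim M$ these are the torsion classes. For instance,
$K_4(C^\infty(\bR P^2))\to K^{-4}(\bR P^2)$ has image $\bZ/2$.
\end{example}

\subsection{The case of degree three}

Taking vertical fibers in the square of presheaves underlying \eqref{eq:square}
gives a relative character $\br\cK\to(\cD^\per/\cD^-)[-1]$. A cycle of degree
four in $\cD^\per/\cD^-$ is a sum $\eta_0+\eta_2$ with $d\eta_0=0$, and
boundaries have $\eta_0=0$. So an element $z$ of $\pi_3\br\cK(X)$, or of
$\bH_3(\br\cK)$, determines a locally constant function $\lambda(z)=\eta_0$.
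This function is compatible with restriction.

For a point, $\pi_3\br\cK(\mathrm{pt})$ is Karoubi's relative group
$K_3^{\mathrm{rel}}(\bC)$ \cite{Ka}. Put
\[
\Lambda=\lambda(K_3^{\mathrm{rel}}(\bC))\subset\bC .
\]

\begin{thm}\label{thm:three}
The group $\Lambda$ is countable. If $M$ is connected, then
\[
\ch(\ker t_3)=\{[aH+d_H\eta]:\ a\in\Lambda,\ \eta\in\Omega^2(M)\}.
\]
Consequently, on any manifold the map \eqref{eq:fiber} is surjective for $n=3$
if and only if $H$ is exact.
\end{thm}

\begin{proof}
Countability follows from the usual rigidity argument for regulators; compare
\cite{Be}. Since $\pi_3ku=0$, the map $\lambda$ induces
$\rho:K_3(\bC)\to\bC/\lambda(\pi_4ku)$, with image $\Lambda/\lambda(\pi_4ku)$.
Any $w\in K_3(\bC)$ comes from a class $w_R\in K_3(R)$, where $R\subset\bC$ is a
smooth finitely generated $\overline{\bQ}$-algebra. The complex points of $R$
over $\overline{\bQ}$ form a connected manifold $Y$. Over each ball $U\subset Y$,
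the class $w_R$ lifts to $\pi_3\br\cK^0(U)$, and $\lambda$ of the lift is
constant. So the function $y\mapsto\rho(w_R|_y)$ is constant on $Y$. Evaluating
at a $\overline{\bQ}$-point shows that $\rho(w)$ lies in the image of the
countable group $K_3(\overline{\bQ})$. Thus $\Lambda$ is countable.

Let $M$ be connected and fix $x\in M$. An element of $\ker t_3$ lifts to some
$z\in\bH_3(\br\cK)$. Its character is the boundary of the relative character of
$z$, that is, $\pm[\lambda(z)H+d_H\eta_2]$. Restriction to $x$ shows that
$\lambda(z)\in\Lambda$. In view of Lemma \ref{lem:exact}, it remains to show that
every element of $\Lambda$ occurs as $\lambda(z)$.

Let $z_x\in\pi_3\br\cK(\{x\})$. We have $K_0(C^\infty(\Delta^k))=\bZ$ and
$K_1(C^\infty(\Delta^k))=C^\infty(\Delta^k,\bC^*)$. The second equality holds
because a smooth map $\Delta^k\to SL_r(\bC)$ is a finite product of maps
uniformly close to $1$, and these are products of elementary matrices.
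Hence $\br\tau_{\le1}\cK(\{x\})$ has homotopy only in degree one. So $z_x$ lifts
to $\pi_3\br\tau_{\ge2}\cK(\{x\})$. Let $\bar z_x$ be the image of the lift in
$\pi_3\br T(\{x\})$, where $T=(\pi_2\cK)[2]$.

The layer $T$ does not see the twist. Indeed, on a ball $U$ all twisted line
bundles are isomorphic, so the identification of
$\pi_2\cK(U\times\Delta^\bullet)$ with $K_2(C^\infty(U\times\Delta^\bullet))$ is
canonical. We can therefore pull $\bar z_x$ back along $M\to\{x\}$ to an element
of $\bH_3(\br T)$. By Lemma \ref{lem:soft}.2, $\bH_2(\br\tau_{\ge3}\cK)=0$.
So this element lifts to some $z\in\bH_3(\br\tau_{\ge2}\cK)$.

The restriction of $z$ to $x$ differs from $z_x$ by a class coming from
$\pi_3\br\tau_{\ge3}\cK(\{x\})$. By \eqref{eq:trunc}, the relative character of
such a class has a representative of weight at least three. The component
$\eta_0$ has weight two. Hence $\lambda(z)=\lambda(z_x)$, as required.

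Finally, if $H$ is exact, Theorem \ref{thm:image}.2 applies. If not, restrict to
a component on which $[H]\ne0$ and choose $a\in\bC\setminus\Lambda$. Since
$aH=d_H(a)$, the pair $(0,[aH])$ belongs to the fiber product. Taking the
three-form component defines a map $HC^-_3(M,H)\to H^3(M,\bC)$. It sends
$\ch(\ker t_3)$ onto $\Lambda\cdot[H]$, which does not contain $a[H]$.
So the pair is not in the image of \eqref{eq:fiber}.
\end{proof}

\subsection{Supports}

Theorem \ref{thm:comparison} and Theorem \ref{thm:image}.1 also hold for
$\Perf_c(M)$, with compactly supported twisted $K$-theory and compactly supported
forms. To see this, let $e$ be as in the proof of Proposition \ref{prop:sheaf},
and let $V\subset M$ be open and relatively compact. By
Lemma \ref{lem:compact}.3, the fiber of $e(M)\to e(M\setminus V)$ is
$\bK(\Perf_c(V))$. The sets $M\setminus V$ and the complements of compact sets
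are mutually cofinal. Passing to the colimit over $V$ gives
\[
\bK(\Perf_c(M))\simeq\Gamma_c(M,\bK(\Perf(-))).
\]
Soft sheaves are acyclic for $\Gamma_c$, and \eqref{eq:ss} holds with compact
supports. So the proofs apply with $\Gamma_c$ in place of $\Gamma$.

For supports in a fixed closed set $Z$, as in \cite{BGNT}, the isomorphism in
degree zero fails. Take the trivial gerbe on $\bR$ and $Z=\{0\}$. Then
$K^0(\bR,\bR\setminus Z)=0$. But the cone of multiplication by the coordinate is
nonzero in $K_0(\Perf_Z(\cA))$, since its determinant is a nontrivial element of
$\cO^*(\bR\setminus Z)/\cO^*(\bR)$.

\begin{thebibliography}{BGNT}

\bibitem[ABG]{ABG} M.~Ando, A.~Blumberg, D.~Gepner, \emph{Twists of $K$-theory
and TMF}, Proc. Sympos. Pure Math. 81 (2010).

\bibitem[Ao]{Ao} K.~Aoki, \emph{$K$-theory of rings of continuous functions},
arXiv:2402.05257.

\bibitem[Be]{Be} A.~Beilinson, \emph{Higher regulators and values of
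$L$-functions}, J. Soviet Math. 30 (1985).

\bibitem[BG]{BG} M.-T.~Benameur, A.~Gorokhovsky, \emph{Local index theorem for
projective families}, arXiv:1007.3667.

\bibitem[BGT]{BGT} A.~Blumberg, D.~Gepner, G.~Tabuada, \emph{A universal
characterization of higher algebraic $K$-theory}, Geom. Topol. 17 (2013).

\bibitem[BGNT]{BGNT} P.~Bressler, A.~Gorokhovsky, R.~Nest, B.~Tsygan,
\emph{Chern character for twisted complexes}, arXiv:0710.0643.

\bibitem[Bu]{Bu} U.~Bunke, \emph{A regulator for smooth manifolds and an index
theorem}, arXiv:1407.1379.

\bibitem[BNV]{BNV} U.~Bunke, T.~Nikolaus, M.~V\"olkl, \emph{Differential
cohomology theories as sheaves of spectra}, J. Homotopy Relat. Struct. 11 (2016).

\bibitem[CT]{CT} G.~Corti\~nas, A.~Thom, \emph{Algebraic geometry of topological
spaces I}, Acta Math. 209 (2012).

\bibitem[Dr]{Dr} V.~Drinfeld, \emph{Infinite-dimensional vector bundles in
algebraic geometry: an introduction}, Progr. Math. 244 (2006).

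\bibitem[Ef]{Ef} A.~Efimov, \emph{$K$-theory and localizing invariants of large
categories}, arXiv:2405.12169.

\bibitem[Fi]{Fi} T.~Fischer, \emph{$K$-theory of function rings}, J. Pure Appl.
Algebra 69 (1990).

\bibitem[Ga]{Ga} O.~Gabber, \emph{$K$-theory of Henselian local rings and
Henselian pairs}, Contemp. Math. 126 (1992).

\bibitem[Go]{Go} K.~Gomi, \emph{Twisted $K$-theory and finite-dimensional
approximation}, arXiv:0803.2327.

\bibitem[HS]{HS} F.~Hebestreit, S.~Sagave, \emph{Homotopical and operator
algebraic twisted $K$-theory}, Math. Ann. 378 (2020).

\bibitem[Ka]{Ka} M.~Karoubi, \emph{Homologie cyclique et $K$-th\'eorie},
Ast\'erisque 149 (1987).

\bibitem[KW]{KW} D.~Kasprowski, C.~Winges, \emph{Algebraic $K$-theory of stable
$\infty$-categories via binary complexes}, arXiv:1805.06175.

\bibitem[Ke1]{Ke1} B.~Keller, \emph{On the cyclic homology of ringed spaces and
schemes}, Doc. Math. 3 (1998).

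\bibitem[Ke2]{Ke2} B.~Keller, \emph{On the cyclic homology of exact categories},
J. Pure Appl. Algebra 136 (1999).

\bibitem[Lo]{Lo} J.-L.~Loday, \emph{Cyclic homology}, second edition,
Springer, 1998.

\bibitem[Lu]{Lu} J.~Lurie, \emph{Higher topos theory}, Ann. of Math. Stud. 170
(2009).

\bibitem[MT]{MT} Y.~Mao, C.~Tropp, \emph{Derived Azumaya algebras on compact
derived smooth manifolds}, arXiv:2607.22668.

\bibitem[MS]{MS} V.~Mathai, D.~Stevenson, \emph{On a generalized
Connes--Hochschild--Kostant--Rosenberg theorem}, arXiv:math/0404329.

\bibitem[Mc]{Mc} R.~McCarthy, \emph{The cyclic homology of an exact category},
J. Pure Appl. Algebra 93 (1994).

\bibitem[Mo]{Mo} T.~Moulinos, \emph{Derived Azumaya algebras and twisted
$K$-theory}, arXiv:1710.05810.

\bibitem[Ne]{Ne} A.~Neeman, \emph{The connection between the $K$-theory
localization theorem of Thomason, Trobaugh and Yao and the smashing
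subcategories of Bousfield and Ravenel}, Ann. Sci. \'Ecole Norm. Sup. 25 (1992).

\bibitem[Sn]{Sn} V.~Snaith, \emph{Algebraic cobordism and $K$-theory},
Mem. Amer. Math. Soc. 221 (1979).

\bibitem[Su]{Su} A.~Suslin, \emph{On the $K$-theory of local fields},
J. Pure Appl. Algebra 34 (1984).

\end{thebibliography}

\end{document}
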